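\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oR}{\overline{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf Sharp Kazdan-Warner type theorems on polyhedral surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu and Zheng asked whether the sign conditions forced by the Gauss-Bonnet formula suffice for a function to be the combinatorial $\alpha$-curvature of a piecewise linear metric in a given discrete conformal class. We answer this question for every closed surface, every $\alpha\neq0$ and every pattern of signs. On the sphere, for $\alpha>\frac12$, a function is realized if and only if it is positive at three or more vertices. Every positive function is realized if and only if $\alpha\neq\frac12$. For Euler number zero we obtain an exact analogue of Kazdan-Warner's criterion. For negative Euler number and $\alpha<0$, a function is realized if and only if it is negative somewhere. Where the sign conditions do not suffice, we prove a threshold theorem or a degree counting formula. The main tools are a two-sided estimate for the cone angles and the Brouwer degree.
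\end{abstract}

\section{Introduction}
\subsection{Motivation}

The problem of finding a conformal metric with given Gaussian curvature on a closed surface depends strongly on the sign of the Euler number. Kazdan-Warner \cite{KW} found a necessary and sufficient condition on the torus and used upper and lower solutions for negative Euler number. On the sphere they found obstructions beyond the Gauss-Bonnet formula. Existence results there, such as those of Chang-Yang \cite{CY}, count the points at which solutions can concentrate.

For piecewise linear metrics (PL metrics for short), the role of conformal change is played by Luo's vertex scaling \cite{Luo}. Gu-Luo-Sun-Wu \cite{GLSW} combined it with Delaunay triangulations and solved the problem of prescribing the angle defects. Angle defects are scale invariant, so they correspond to the curvature form rather than the curvature function. A discretization of the curvature function is the combinatorial $\alpha$-curvature, introduced by Ge-Xu \cite{GX} for circle packings and by Xu \cite{Xu} for vertex scaling.

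Xu \cite{Xu} found metrics of constant $\alpha$-curvature when $\alpha\chi(S)\leq0$. Xu-Zheng \cite{XZ1} posed the discrete Kazdan-Warner question and proved existence for certain functions of one sign. They later extended this theorem, under the same hypotheses, to decorated PL metrics \cite{XZ2}. To our knowledge, two situations have remained open for $\alpha\neq0$: functions that change sign, on any surface, and the case $\chi(S)>0$, $\alpha>0$, even for constant functions. The latter contains the discrete Nirenberg problem $S=\mathbb S^2$, $\alpha=1$. This paper treats both.

\subsection{Statements of main results}

Let $S$ be a connected closed surface, $V\subset S$ a set of $n\geq1$ points, and $d$ a PL metric on $(S,V)$, that is, a flat cone metric whose cone points lie in $V$. Write $\chi=\chi(S)$. The discrete conformal class $\mathcal D(d)$ of \cite{GLSW} consists of the metrics obtained from $d$ by finitely many steps of two kinds. One replaces a Delaunay triangulation by another Delaunay triangulation of the same metric. The other changes the edge lengths by $l_{ij}\mapsto l_{ij}e^{(u_i+u_j)/2}$, with the triangulation Delaunay before and after. The class is parameterized by the conformal factor $u\in\R^V$, and we write its elements as $d(u)$, with $d(0)=d$.

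Let $\Theta_i(u)$ be the cone angle of $d(u)$ at $i\in V$, and let $K_i=2\pi-\Theta_i$. Then
\begin{equation}\label{GB}
K_i<2\pi,\qquad \sum_{i\in V}K_i=2\pi\chi,
\end{equation}
and in particular $n>\chi$.

\begin{definition}[\cite{Xu,XZ1}]
The combinatorial $\alpha$-curvature of $d(u)$ is $R_{\alpha,i}(u)=K_i(u)e^{-\alpha u_i}$. We call $\oR\in\R^V$ \emph{realized} if there is a solution $u\in\R^V$ of
\begin{equation}\label{eq}
K_i(u)=\oR_ie^{\alpha u_i},\qquad i\in V.
\end{equation}
\end{definition}

We use the normalization of \cite{XZ1}, in which $\alpha=1$ scales like the Gaussian curvature. The parameter in \cite{Xu} is twice ours. The case $\alpha=0$ is settled in \cite{GLSW}, so we assume $\alpha\neq0$ throughout.

\begin{question}[\cite{XZ1}]\label{question}
Is $\oR$ realized whenever its signs are compatible with the Gauss-Bonnet formula?
\end{question}

\begin{theorem}[Xu-Zheng \cite{XZ1}]\label{XZ}
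The function $\oR$ is realized if $\chi>0$, $\alpha<0$ and $\oR>0$; or if $\chi<0$, $\oR\leq0$ and $\oR\not\equiv0$; or if $\chi=0$ and $\oR\equiv0$.
\end{theorem}

Set $P=\{i\mid\oR_i>0\}$, $N=\{i\mid\oR_i<0\}$ and $p=|P|$. We call $\oR$ \emph{admissible} if some vector $K$ satisfying \eqref{GB} has the same sign as $\oR$ at every vertex. Explicitly, this means:
\begin{description}
\item[(a)] for $\chi>0$, that $p>\chi$;
\item[(b)] for $\chi=0$, that $\oR$ changes sign or $\oR\equiv0$;
\item[(c)] for $\chi<0$, that $N\neq\emptyset$.
\end{description}
Every realized function is admissible. Condition (a) is stronger than the condition $p\geq1$ stated in \cite{XZ1}, because it takes $K_i<2\pi$ into account. For $\chi=0$, let $u^0$ be the conformal factor with $K(u^0)=0$, which is unique up to an additive constant. Our main theorem answers Question \ref{question}.

\begin{theorem}\label{main}
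Let $d$ be a PL metric on $(S,V)$, let $\alpha\neq0$, and let $\oR$ be admissible. Then $\oR$ is realized in each of the following cases:
\begin{description}
\item[(1)] $\chi>0$, $\alpha>\frac12$;
\item[(2)] $\chi>0$, $\alpha<\frac12$, $\oR\geq0$;
\item[(3)] $\chi<0$, $\alpha<0$;
\item[(4)] $\chi<0$, $\alpha>0$, $\oR\leq0$;
\item[(5)] $\chi=0$, and either $\oR\equiv0$ or $\alpha\sum_{i\in V}\oR_ie^{\alpha u_i^0}<0$.
\end{description}
This list is sharp for every $d$. If $\chi=0$, condition (5) is necessary. If $\chi\neq0$ and none of (1)--(4) holds, then some function with the same sign as $\oR$ at every vertex is not realized.
\end{theorem}

\begin{remark}
Theorem \ref{XZ} consists of case (4) and parts of cases (2), (3) and (5). For $\alpha=1$, Theorem \ref{main} describes the set of realized functions exactly on every surface with $\chi\geq0$. In particular, the discrete Nirenberg problem has no obstruction other than $p\geq3$. An obstruction for positive functions appears only at $\alpha=\frac12$.
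\end{remark}

\begin{corollary}\label{yamabe}
If $\alpha\neq\frac12$ or $\chi\leq0$, then $\mathcal D(d)$ contains a metric of constant $\alpha$-curvature. If $\alpha=\frac12$ and $\chi>0$, every discrete conformal class contains a background metric $d$ for which this fails.
\end{corollary}

For $\chi\neq0$, the cases outside (1)--(4) have either $\alpha\chi<0$, or $\chi>0$ and $0<\alpha\leq\frac12$. The next two theorems address them.

\begin{theorem}\label{threshold}
Suppose that $\alpha\chi<0$ and that $\oR$ is admissible and changes sign. For $\lambda>0$, let $\oR^\lambda$ be obtained from $\oR$ by multiplying by $\lambda$ those values whose sign is opposite to that of $\chi$. There is $\lambda^*\in(0,\infty)$ such that \eqref{eq} for $\oR^\lambda$ has at least two solutions if $\lambda<\lambda^*$, at least one if $\lambda=\lambda^*$, and none if $\lambda>\lambda^*$. Moreover,
$$
C^{-1}\kappa(\oR)\leq\lambda^*\leq C\kappa(\oR),\qquad
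\kappa(\oR)=\begin{cases}|\min\oR|/\max\oR,&\chi<0,\\ \oR_{(\chi+1)}/|\min\oR|,&\chi>0.\end{cases}
$$
Here $\oR_{(k)}$ is the $k$-th largest entry of $\oR$, and $C$ depends only on $(S,V,d)$ and $\alpha$.
\end{theorem}

For $\chi>0$, Proposition \ref{limit} below attaches to each $I\subset V$ with $|I|=\chi$ positive numbers $b^I_k$, $k\in V$, which depend only on $(S,V,d)$. Define
$$
A_I(\oR)=\begin{cases}
\sum_{k\notin I}(b_k^I)^{2\alpha}\,\oR_k,&0<\alpha<\frac12,\\[2pt]
\sum_{k\notin I}b_k^I\oR_k-\sum_{i\in I}b_i^I\oR_i,&\alpha=\frac12,\\[2pt]
-1,&\alpha>\frac12.
\end{cases}
$$

\begin{theorem}\label{count}
Suppose that $\chi>0$, $\alpha>0$, that $\oR$ is admissible, and that $A_I(\oR)\neq0$ for all $I\subset P$ with $|I|=\chi$. Let $\nu$ be the number of these $I$ with $A_I(\oR)<0$, and set
$$
D=\left|\binom{p-1}{\chi-1}-\nu\right|.
$$
Then the set of solutions of \eqref{eq} is compact, and it is nonempty if $D\neq0$. For almost every such $\oR$ with given $P$ and $N$, it has at least $D$ elements.
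\end{theorem}

\begin{remark}
On the sphere, almost every positive function therefore has at least $\binom{n-1}{2}$ solutions if $\alpha>\frac12$, and at least $n-1$ if $0<\alpha<\frac12$. So uniqueness for $\alpha\oR>0$, left open in \cite{XZ1}, fails in general. For $\chi>0$ and $0<\alpha\leq\frac12$, Theorem \ref{count} does not decide the individual functions with $D=0$ or with some $A_I(\oR)=0$.
\end{remark}

Several of our arguments have classical models. The proof for $\chi=0$ and the use of barriers follow Kazdan-Warner \cite{KW}. Theorem \ref{threshold} parallels results of Ding-Liu \cite{DL} on surfaces and Liu-Yang \cite{LY} on graphs, and we find the second solution by degree theory, as Sun-Wang \cite{SW} do. Theorem \ref{count} is in the spirit of \cite{CY} and of Chen-Lin's degree formula \cite{CL}.

The results for graphs \cite{GLY,LY,SW} concern a fixed linear Laplacian and do not apply to \eqref{eq}, where $K$ is nonlinear and bounded. This boundedness allows curvature to concentrate at $\chi$ vertices, which does not happen on graphs. The new ingredients needed to handle it are Propositions \ref{angle} and \ref{limit}.

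\subsection{Organization of the paper}

Section \ref{s2} recalls the theory of \cite{GLSW} and proves the estimates for the cone angles. Section \ref{s3} rewrites \eqref{eq} as an equation on a convex polytope and computes its degree. Section \ref{s4} proves the results stated above.

\section{Discrete conformality of PL metrics on surfaces}\label{s2}

Constants $C$ and $c$, and those implicit in $O(\cdot)$, depend only on $(S,V,d)$ and $\alpha$. We write $a\asymp b$ if $C^{-1}\leq a/b\leq C$. The indicator function of $Y\subset V$ is $\one_Y$, and $\one=\one_V$.

\subsection{Gu-Luo-Sun-Wu's discrete conformal theory}

Triangulations may have loops and multiple edges. A geodesic triangulation is Delaunay if, for each edge $e$, the two angles $\beta_e,\beta_e'$ facing $e$ satisfy $\beta_e+\beta'_e\leq\pi$. Let $\Delta\subset\R^V$ be the open simplex defined by \eqref{GB}.

\begin{theorem}[\cite{GLSW}, Theorem 1.2, Corollary 4.7, Lemma 5.1, Proposition 5.2]\label{GLSW}\leavevmode
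\begin{description}
\item[(1)] There are finitely many triangulations $\mathcal T$ of $(S,V)$, each with positive numbers $a_e^{\mathcal T}$ on its edges, such that for every $u$ one of them is a Delaunay triangulation of $d(u)$ with edge lengths $l_e=a^{\mathcal T}_ee^{(u_i+u_j)/2}$. Here $i,j$ are the ends of $e$.
\item[(2)] $K=\nabla\mathbb E$ for a convex $C^2$ function $\mathbb E$ on $\R^V$, which is strictly convex on $\{\sum u_i=0\}$.
\item[(3)] $K(u+s\one)=K(u)$ for $s\in\R$, and $K$ induces a $C^1$ diffeomorphism $\R^V/\R\one\to\Delta$.
\end{description}
\end{theorem}

For non-orientable $S$, one applies this to the orientation cover and restricts to invariant $u$. By \cite{Luo,BPS,GLSW}, the symmetric matrix $L(u)=\partial K/\partial u$ is given, in the triangulation from (1), by the cotangent formula
\begin{equation}\label{cot}
\langle L(u)x,x\rangle=\frac12\sum_{e=ij}(\cot\beta_e+\cot\beta_e')(x_i-x_j)^2.
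\end{equation}
The right side is the Dirichlet energy of the piecewise linear extension of $x$, so it vanishes only for constant $x$. Its coefficients are nonnegative by the Delaunay condition. Averaging $L$ over the segment from $\tilde u$ to $u$ gives
\begin{equation}\label{mean}
K_j(u)-K_j(\tilde u)=\sum_{k\neq j}\overline\omega_{jk}(x_j-x_k),\qquad x=u-\tilde u,
\end{equation}
where $\overline\omega_{jk}=\overline\omega_{kj}\geq0$, and the pairs with $\overline\omega_{jk}>0$ form a connected graph on $V$.

\subsection{The size of the cone angles}

It is known that $\Theta_i\to0$ as $u_i-\min u\to\infty$; see \cite{GLSW,BL}. We need the exact rate. Step 1 below is a quantitative form of an observation of Kou\v{r}imsk\'a \cite{Ko}, which is also used in \cite{XZ1}.

\begin{proposition}\label{angle}
For all $u\in\R^V$ and $i\in V$,
$$
b_i:=\Theta_i(u)\,e^{(u_i-\min u)/2}\asymp1.
$$
\end{proposition}

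\begin{proof}
Normalize $\min u=0$, put $w_i=e^{u_i/2}\geq1$, and use the triangulation from Theorem \ref{GLSW}(1). Fix $\Lambda\geq1$ with $\Lambda^{-1}\leq a_e^{\mathcal T}\leq\Lambda$ for all $\mathcal T$ and $e$. Let $f=2(n-\chi)$ be the number of faces and $H=(2\Lambda^2)^f$. Call $i$ \emph{high} if $w_i>H$.

\emph{Step 1: each face has at most one corner at a high vertex.}
Label the corners of a face so that $w_i\geq w_j\geq w_k$. Then
$$
\Lambda^{-1}w_iw_j\leq l_{ij}<l_{ik}+l_{jk}\leq2\Lambda w_iw_k,
$$
so $w_j\leq2\Lambda^2w_k$. Every side of the face has $j$ or $k$ as an end. Hence the minima of $w$ over two adjacent faces differ by a factor of at most $2\Lambda^2$. The dual graph is connected and some face has minimum $1$. Therefore $w_k\leq(2\Lambda^2)^{f-1}$ and $w_j\leq H$ in every face.

\emph{Step 2: the upper bound.}
If $i$ is not high, then $\Theta_iw_i\leq\pi fH$. Suppose $i$ is high, and let $\theta$ be the angle at $i$ of a face $ijk$. The law of cosines gives $l_{jk}^2\geq4l_{ij}l_{ik}\sin^2(\theta/2)$. By Step 1,
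$$
\theta\leq\pi\sin\frac\theta2\leq\frac\pi2\Lambda^2\frac{\sqrt{w_jw_k}}{w_i}\leq\frac{\pi\Lambda^2H}{2w_i}.
$$
Summing over the corners at $i$ gives $\Theta_iw_i\leq C$.

\emph{Step 3: the lower bound.}
We may assume $\Theta_i\leq\pi/3$. Let $e=ij$ be a longest edge with an end at $i$. At this end there is a corner on each side of $e$. The other side of such a corner is not longer than $e$. So in its face, the angle facing $e$ is the larger of the two remaining angles, and is at least $(\pi-\Theta_i)/2$. Together with $\beta_e+\beta'_e\leq\pi$, this gives
\begin{equation}\label{longest}
|\beta_e-\pi/2|\leq\Theta_i/2,\qquad|\beta'_e-\pi/2|\leq\Theta_i/2.
\end{equation}
Let $ijk$ be the face containing $\beta_e$, with angle $\theta$ at $i$. The law of sines gives
$$
\Theta_i\geq\sin\theta=\frac{l_{jk}}{l_{ij}}\sin\beta_e\geq\frac{\sqrt3}{2\Lambda^2}\,\frac{w_k}{w_i}\geq\frac{\sqrt3}{2\Lambda^2w_i}.\qedhere
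$$
\end{proof}

The numbers $b_i$ are unchanged when a constant is added to $u$. By Theorem \ref{GLSW}(3), we may regard them as continuous functions $b_i(K)$ on $\Delta$.

\subsection{Concentration of curvature}

For $I\subset V$, put $K^I=2\pi\one_I$. If $|I|=\chi>0$, then $K^I$ lies on the boundary of $\Delta$.

\begin{proposition}\label{limit}
Let $|I|=\chi>0$. For every $k\in V$, the function $b_k(K)$ has a limit $b_k^I\in(0,\infty)$ as $K\to K^I$ in $\Delta$.
\end{proposition}

\begin{proof}
Let $K,\tilde K\in\Delta$ be within $\varepsilon$ of $K^I$ in the maximum norm, with $\varepsilon$ small. It suffices to show that $\log b_k(K)-\log b_k(\tilde K)=O(\varepsilon)$.

Let $u,\tilde u$ be the corresponding conformal factors with minimum $0$. Put $x=u-\tilde u$, $u^s=\tilde u+sx$ for $s\in[0,1]$, and $U=V\setminus I$. Proposition \ref{angle} gives
\begin{equation}\label{segment}
0\leq u^s_k\leq C\quad(k\in U),\qquad e^{-u_i^s/2}\leq C\varepsilon\quad(i\in I)
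\end{equation}
for $s=0,1$, and hence for all $s$. So all vertices of $I$ are high for $u^s$, and each face has at most one corner in $I$.

\emph{Step 1: the vertices in $U$.}
We claim that $\langle L(u^s)\one_Y,\one_Y\rangle\geq c>0$ whenever both $Y$ and $V\setminus Y$ meet $U$.

The edges with both ends in $U$ form a connected graph on $U$, since a path through $i\in I$ can be rerouted along the sides opposite to $i$. So some edge $jk$ joins $Y\cap U$ to $U\setminus Y$. In a face $jkm$ containing it, $\one_Y$ takes one value at $j$ or at $k$ and the other value at the two remaining corners. Say the exceptional corner is $j$, and let $h\leq l_{jk}$ be the altitude from it. By \eqref{segment}, this face contributes
$$
\frac{l_{km}}{2h}\geq\frac{l_{km}}{2l_{jk}}\geq\frac{e^{(u^s_m-u^s_j)/2}}{2\Lambda^2}\geq c
$$
to the Dirichlet energy. The claim follows.

Let $\xi=\max_Ux-\min_Ux$, and suppose $\xi>0$. Between $\min_Ux$ and $\max_Ux$, two consecutive values of $x$ differ by at least $\xi/n$. Let $Y$ be the set of vertices above this gap. By \eqref{mean} and the claim,
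$$
2n\varepsilon\geq\sum_{j\in Y}(K_j-\tilde K_j)=\sum_{j\in Y,\,k\notin Y}\overline\omega_{jk}(x_j-x_k)\geq\frac{c\,\xi}{n}.
$$
Thus $\xi=O(\varepsilon)$. Both $u$ and $\tilde u$ attain their minimum $0$ in $U$, so $\min_Ux\leq0\leq\max_Ux$. Hence
\begin{equation}\label{xU}
x_k=O(\varepsilon),\qquad k\in U.
\end{equation}
Since $\Theta_k=2\pi+O(\varepsilon)$ at both ends of the segment, this proves the assertion for $k\in U$.

\emph{Step 2: the vertices in $I$.}
Fix $i\in I$ and write $\Theta=\Theta_i(u^s)$. By Proposition \ref{angle} and \eqref{segment}, $\Theta\leq Ce^{-u_i^s/2}\leq C\varepsilon$. List the edges at $i$ cyclically as $e_1,\dots,e_q$, where $q\leq f$. Let the face between $e_m$ and $e_{m+1}$ have angle $\theta_m$ at $i$, angle $\gamma_m$ facing $e_m$, and angle $\beta_m$ facing $e_{m+1}$.

The $q$ numbers $\beta_m+\gamma_{m+1}$ are at most $\pi$ and have sum $q\pi-\Theta$. So they lie in $[\pi-\Theta,\pi]$. The numbers $\beta_m+\gamma_m=\pi-\theta_m$ lie in the same interval. Therefore $|\beta_{m+1}-\beta_m|\leq\Theta$, and by \eqref{longest} all $\beta_m$ and $\gamma_m$ equal $\pi/2+O(\Theta)$. Formula \eqref{cot} now gives
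$$
L_{ii}=\frac12\sum_m(\cot\beta_m+\cot\gamma_m)=\sum_m\frac{\sin\theta_m}{2\sin\beta_m\sin\gamma_m}=\frac\Theta2\bigl(1+O(\Theta^2)\bigr).
$$
All neighbours of $i$ lie in $U$, and the numbers $-L_{ik}$, $k\neq i$, are nonnegative with sum $L_{ii}$. By \eqref{xU}, $d\Theta/ds=-(Lx)_i=-L_{ii}(x_i+O(\varepsilon))$. Hence
$$
\frac{d}{ds}\Bigl(\log\Theta+\frac{u_i^s}2\Bigr)=O\bigl(e^{-u_i^s}|x_i|\bigr)+O(\varepsilon).
$$
Finally, $\int_0^1e^{-u_i^s}|x_i|\,ds=|e^{-u_i}-e^{-\tilde u_i}|=O(\varepsilon^2)$. Integration over $s$ proves the assertion for $i$.
\end{proof}

\section{Degree theory with constraints}\label{s3}

In this section $\chi\neq0$ and $\oR$ is admissible. We take the curvature as the unknown and the Gauss-Bonnet formula as a constraint.

\subsection{The reduced equation}

Put $t=e^{\alpha\min u}$. The map $u\mapsto(K,t)$ is a homeomorphism from $\R^V$ onto $\Delta\times(0,\infty)$, and it turns \eqref{eq} into
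\begin{equation}\label{eq2}
K_i\,\Theta_i^{2\alpha}=t\,\oR_i\,b_i(K)^{2\alpha},\qquad i\in V.
\end{equation}
Let $W=P\cup N$, and identify $\R^W$ with the vectors in $\R^V$ that vanish outside $W$. Set
$$
Q=(0,2\pi)^P\times(-\infty,0)^N,\qquad M(K)=\sum_{i\in W}K_i-2\pi\chi,\qquad\Omega=Q\cap\{M=0\}.
$$
Then $\Omega\subset\Delta$ is a nonempty bounded convex set, open in $\{M=0\}$. Define
$$
g(x)=\begin{cases}\log x+2\alpha\log(2\pi-x),&0<x<2\pi,\\ \log(-x),&x<0,\end{cases}
$$
and
$$
\rho_i(K)=\begin{cases}\log\oR_i+2\alpha\log b_i(K),&i\in P,\\ \log|\oR_i|+2\alpha\log\bigl(b_i(K)/\Theta_i\bigr),&i\in N.\end{cases}
$$
For $i\in N$ we have $2\pi<\Theta_i\leq2\pi(n-\chi)$. By Proposition \ref{angle}, $\rho$ is continuous and \emph{bounded} on $\Omega$. With $\tau=\log t$, equation \eqref{eq2} says that $K\in\Omega$ and
\begin{equation}\label{eq3}
g(K_i)=\tau+\rho_i(K),\qquad i\in W.
\end{equation}

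If $|W|=1$, this has a solution, so we assume $|W|\geq2$. Fix a vertex, called $1$, in $P$ if $\chi>0$ and in $N$ if $\chi<0$. For a continuous map $r:\Omega\to\R^W$, define $\Phi_r:\Omega\to\R^{W\setminus\{1\}}$ by
$$
\Phi_r(K)_i=g(K_i)-g(K_1)-r_i(K)+r_1(K).
$$
The solutions of \eqref{eq} correspond bijectively to the zeros of $\Phi_\rho$. When the zero set of $\Phi_r$ is compact, let $\deg\Phi_r$ be its Brouwer degree at $0$, computed in the coordinates $(K_i)_{i\neq1}$ on $\Omega$. It is invariant under homotopies whose zeros stay in a compact subset of $\Omega$.

\subsection{Compactness}

\begin{lemma}\label{compact}
Let $K^m\in\Omega$ and $\tau_m\in\R$ be sequences such that $g(K_i^m)-\tau_m$ is bounded for every $i\in W$. After passing to a subsequence, one of the following holds:
\begin{description}
\item[(1)] $(K^m,\tau_m)$ converges in $\Omega\times\R$;
\item[(2)] $\alpha>0$, $\chi>0$, and $K^m\to K^I$ for some $I\subset P$ with $|I|=\chi$.
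\end{description}
\end{lemma}

\begin{proof}
We may assume that $K^m\to K^\infty\in\overline\Omega$. If $K^\infty\in\Omega$, then $\tau_m$ is bounded and (1) holds. Otherwise some coordinate tends to $0$ or $2\pi$. Then $\tau_m$ tends to $+\infty$ or to $-\infty$, and every $g(K_i^m)$ has the same limit as $\tau_m$.

Suppose $\alpha<0$. The limit $-\infty$ forces $K^\infty=0$, contrary to $\chi\neq0$. The limit $+\infty$ forces $N=\emptyset$ and $K^\infty=K^P$, so $p=\chi$, contrary to admissibility. Thus $\alpha>0$. Each $K_i^\infty$ is then $0$ or $2\pi$, and $M(K^\infty)=0$ gives (2).
\end{proof}

To exclude (2), we determine the sign of $M$ near $K^I$. For $\alpha>0$, $r\in\R^W$ and $I\subset P$ with $|I|=\chi>0$, put
$$
X_I(r)=(2\pi)^{-2\alpha}\sum_{k\in P\setminus I}e^{r_k}-\sum_{j\in N}e^{r_j},\qquad
Z_I(r)=\sum_{i\in I}\Bigl(\frac{e^{r_i}}{2\pi}\Bigr)^{1/(2\alpha)}.
$$
Let $a_I(r)$ be $X_I(r)$, $X_I(r)-Z_I(r)$ or $-1$, according as $\alpha<\frac12$, $\alpha=\frac12$ or $\alpha>\frac12$. Its sign is unchanged when a constant is added to $r$.

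\begin{lemma}\label{sign}
Let $K^m\in Q$ tend to $K^I$, and suppose $g(K_i^m)=\tau_m+r_i+o(1)$ for all $i\in W$. If $a_I(r)\neq0$, then $M(K^m)$ is nonzero and has the sign of $a_I(r)$ for large $m$.
\end{lemma}

\begin{proof}
We have $t_m=e^{\tau_m}\to0$. Up to factors $1+o(1)$, the hypothesis gives
\begin{gather*}
K_k^m=(2\pi)^{-2\alpha}t_me^{r_k}\quad(k\in P\setminus I),\qquad K^m_j=-t_me^{r_j}\quad(j\in N),\\
2\pi-K_i^m=(t_me^{r_i}/2\pi)^{1/(2\alpha)}\quad(i\in I).
\end{gather*}
Therefore
$$
M(K^m)=t_m\bigl(X_I(r)+o(1)\bigr)-t_m^{1/(2\alpha)}\bigl(Z_I(r)+o(1)\bigr),
$$
with $Z_I(r)>0$. Comparing the two powers of $t_m$ proves the lemma.
\end{proof}

This comparison is the source of the critical exponent $\alpha=\frac12$. By Proposition \ref{limit}, $\rho$ has a limit $\rho^I$ at $K^I$. Substitution shows that $a_I(\rho^I)$ is a positive multiple of $A_I(\oR)$.

\subsection{Computation of the degree}

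We shall deform $\rho$ to a smooth map $r$ on $Q$ for which $\{K\in Q\mid\Phi_r(K)=0\}$ is a finite union of disjoint graphs $x\mapsto K(x)$ over $x=K_1$. Near each graph, $r$ will depend only on $K_1$, and $g'(K_i)\neq0$ for $i\neq1$.

At a point of such a graph lying in $\Omega$, the Jacobian determinant of $\Phi_r|_\Omega$ equals that of $(M,\Phi_r)$ on $Q$. Since $(\Phi_r)_i$ depends only on $K_1$ and $K_i$, this determinant is
\begin{equation}\label{jac}
\Bigl(\prod_{i\neq1}g'(K_i)\Bigr)\frac{d}{dx}M(K(x)).
\end{equation}
Suppose that $0$ is a regular value of $\Phi_r|_\Omega$, and that $M$ has constant signs $s_-,s_+\in\{\pm1\}$ near the left and right ends of the graph. Then the graph contributes
\begin{equation}\label{contribution}
\frac{s_+-s_-}{2}\prod_{i\neq1}\operatorname{sign}g'(K_i)
\end{equation}
to the degree.

\begin{proposition}\label{deg1}
Suppose that $\chi<0$ and $\alpha<0$; or that $\chi<0$ and $P=\emptyset$; or that $\chi>0$, $\alpha<0$ and $N=\emptyset$. Then $\deg\Phi_\rho=\pm1$.
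\end{proposition}

\begin{proof}
By Sard's theorem there is a constant $z\in\R^W$ such that $0$ is a regular value of $\Phi_z|_\Omega$. By Lemma \ref{compact}, the zeros of $\Phi_{(1-s)\rho+sz}$, $s\in[0,1]$, stay in a compact set. Hence $\deg\Phi_\rho=\deg\Phi_z$.

In the cases considered, $g$ maps each factor of $Q$ diffeomorphically onto $\R$. So $\{\Phi_z=0\}\subset Q$ is a single graph over $K_1$. As $g(K_1)\to-\infty$, we have $M\to-2\pi\chi$. As $g(K_1)\to+\infty$, we have $M\to-\infty$ if $\chi<0$, and $M\to2\pi(p-\chi)>0$ if $\chi>0$. The signs at the two ends are opposite, and \eqref{contribution} gives the result.
\end{proof}

\begin{proposition}\label{deg2}
Under the hypotheses of Theorem \ref{count}, the zero set of $\Phi_\rho$ is compact and $|\deg\Phi_\rho|=D$.
\end{proposition}

\begin{proof}
Subtracting $\rho_1$ from every component of $\rho$, we may assume $\rho_1\equiv0$. All maps below have first component $0$, and we specify only the others. On $(0,2\pi)$, the function $g$ has positive derivative to the left of $x_0=2\pi/(1+2\alpha)$ and negative derivative to the right. It tends to $-\infty$ at both ends.

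\emph{Step 1: the model.}
Let $\delta=\frac14\min\{x_0,2\pi-x_0\}$. For each $I\subset P$ with $|I|=\chi$, choose a smooth function $\zeta_I:\R^W\to[0,1]$ that equals $1$ within distance $\delta$ of $K^I$ and $0$ beyond distance $2\delta$, in the maximum norm.

Let $B=2+\max_{I,i}|\rho_i^I|$. Choose $T$ so large that $g(x)<B-T$ implies $\operatorname{dist}(x,\{0,2\pi\})<\delta$. In particular $B-T\leq g(x_0)$. Let $\eta:(0,2\pi)\to[0,1]$ be smooth, equal to $1$ near both ends, and supported in $\{g<-T\}$. Define
$$
r_i(K)=z_i-1+\eta(K_1)\sum_I\zeta_I(K)(\rho^I_i+1),\qquad i\neq1.
$$
Here $z$ is a constant vector with $|z_i|<1$, so that $|r_i|<B$. We take $z$ so small that $a_I(\rho^I+sz)\neq0$ for all $I$ and all $s\in[0,1]$. By Sard's theorem we may also assume that $0$ is a regular value of $\Phi_r|_\Omega$.

\emph{Step 2: the homotopy.}
Suppose the zeros of $\Phi_{(1-s)\rho+sr}$, $s\in[0,1]$, do not stay in a compact subset of $\Omega$. Lemma \ref{compact} gives zeros $K^m\to K^I$ with parameters $s_m\to s$. Then $(1-s_m)\rho(K^m)+s_mr(K^m)\to\rho^I+sz$. By Lemma \ref{sign}, $M(K^m)\neq0$ for large $m$, contradicting $K^m\in\Omega$. So the zero set of $\Phi_\rho$ is compact, and $\deg\Phi_\rho=\deg\Phi_r$.

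\emph{Step 3: the graphs.}
Let $K\in Q$ satisfy $\Phi_r(K)=0$, and put $J=\{i\in P\setminus\{1\}\mid K_i>x_0\}$.

If $g(K_1)\geq-T$, then $r_i=z_i-1<0$ near $K$, and so $g(K_i)<g(x_0)$ for $i\in P\setminus\{1\}$. If $g(K_1)<-T$, then $g(K_i)<B-T$ for all $i$. In that case $K$ is at distance less than $\delta$ from $K^J$ or from $K^{J\cup\{1\}}$, according as $K_1$ is near $0$ or near $2\pi$, and every $\zeta_I$ is constant near $K$.

In both cases $K_i\neq x_0$ for $i\neq1$, and near $K$ the map $r$ agrees with a smooth function $r^J(K_1)$ determined by $J$. Conversely, fix $J\subset P\setminus\{1\}$ and $x\in(0,2\pi)$. The equations $g(K_i)=g(x)+r_i^J(x)$ have exactly one solution in $Q$ with $K_1=x$ and $\{i\in P\setminus\{1\}\mid K_i>x_0\}=J$. The same two cases show that it is a zero of $\Phi_r$.

Thus $\{\Phi_r=0\}\subset Q$ consists of one smooth graph for each $J\subset P\setminus\{1\}$. This graph runs from $K^J$ to $K^{J\cup\{1\}}$, and along it $\prod_{i\neq1}\operatorname{sign}g'(K_i)=(-1)^{|N|+|J|}$.

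\emph{Step 4: the count.}
Near an end $K^I$ of a graph, $M$ has the sign of $|I|-\chi$ if $|I|\neq\chi$. If $|I|=\chi$, it has the sign of $A_I(\oR)$, by Lemma \ref{sign}. So $(s_+-s_-)/2$ vanishes except in two cases, in which it equals $1$:
$$
|J|=\chi-1\ \text{ and }\ A_{J\cup\{1\}}(\oR)>0;\qquad |J|=\chi\ \text{ and }\ A_J(\oR)<0.
$$
By \eqref{contribution}, with $I$ ranging over the subsets of $P$ of size $\chi$,
\begin{align*}
(-1)^{|N|+\chi-1}\deg\Phi_r&=\#\{I\ni1\mid A_I(\oR)>0\}-\#\{I\not\ni1\mid A_I(\oR)<0\}\\
&=\binom{p-1}{\chi-1}-\nu.\qedhere
\end{align*}
\end{proof}

\section{Proofs of the main results}\label{s4}

\subsection{Proof of Theorem \ref{count}}

Compactness and existence follow from Proposition \ref{deg2} and \eqref{eq3}. For the number of solutions, note that
$$
\Phi_\rho(K)_i=\Bigl(\log|K_i/K_1|-\alpha(u_i-u_1)\Bigr)-\log|\oR_i/\oR_1|.
$$
By Theorem \ref{GLSW}(3), the expressions in parentheses define a $C^1$ map $\Omega\to\R^{W\setminus\{1\}}$ that is independent of $\oR$. The two dimensions are equal, so Sard's theorem applies. For almost every $\oR$ all zeros of $\Phi_\rho$ are therefore nondegenerate, and there are at least $|\deg\Phi_\rho|=D$ of them. \qed

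\begin{remark}
The numbers $b^I_k$ can be explicit. Let $d$ be the double of an equilateral triangle of side $1$, and let $I=\{1,2\}$. For $u_3=0$ and $u_1,u_2$ large, the Delaunay triangulation has a loop of length $2$ at the vertex $3$, and $\Theta_i=2\arcsin e^{-u_i/2}$ for $i=1,2$. Thus $b^I=(2,2,2\pi)$. For $\alpha=\frac12$, a positive function is therefore realized if the three numbers $\pi\oR_k-\oR_i-\oR_j$, $\{i,j,k\}=\{1,2,3\}$, are nonzero and the number of negative ones is not two.
\end{remark}

\subsection{Proof of Theorem \ref{threshold}}

Let $\sigma=\operatorname{sign}\chi$ and $F(u)_i=K_i(u)-\oR_ie^{\alpha u_i}$. Call $\hat u$ a \emph{barrier} for $\oR$ if $\sigma F(\hat u)\leq0$ at every vertex.

\begin{lemma}\label{barrier}
Let $\alpha\chi<0$. If $\hat u$ is a barrier and not a solution, there is an open box $\mathcal B\subset\R^V$ such that $F$ has no zero on $\partial\mathcal B$ and $\deg(F,\mathcal B,0)=1$. In particular, a function with a barrier is realized.
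\end{lemma}

\begin{proof}
Choose $u^*$ with $K(u^*)\equiv2\pi\chi/n$, and put $\check u=u^*+\sigma T\one$. Since $\alpha\sigma<0$, for large $T$ we have $\sigma F(\check u)>0$ and $\sigma\check u>\sigma\hat u$ at every vertex. Let $\mathcal B=\{u\mid\sigma\hat u<\sigma u<\sigma\check u\}$. By \eqref{mean}, every $u\in\overline{\mathcal B}$ satisfies
\begin{align*}
u_i=\hat u_i&\ \Longrightarrow\ \sigma F(u)_i\leq\sigma F(\hat u)_i\leq0,\\
u_i=\check u_i&\ \Longrightarrow\ \sigma F(u)_i\geq\sigma F(\check u)_i>0.
\end{align*}

Suppose $F(u)=0$ for some $u\in\partial\mathcal B$. Then $x=\sigma(u-\hat u)\geq0$ vanishes somewhere. At each $i$ with $x_i=0$, formula \eqref{mean} gives
$$
0\leq\sigma F(u)_i-\sigma F(\hat u)_i=-\sum_{k\neq i}\overline\omega_{ik}x_k.
$$
By connectedness $x\equiv0$, so $\hat u$ is a solution, a contradiction.

Let $u^{\mathcal B}$ be the centre of $\mathcal B$. The sign conditions above show that $(1-s)F(u)+s(u-u^{\mathcal B})\neq0$ on $\partial\mathcal B$ for $0<s\leq1$ as well. Hence the degree is $1$.
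\end{proof}

\begin{lemma}\label{kappa}
Let $\alpha\chi<0$, and let $\oR$ be admissible and change sign. If $\oR$ is realized, then $\kappa(\oR)\geq C^{-1}$. If $\kappa(\oR)\geq C$, then $\oR$ is realized.
\end{lemma}

\begin{proof}
\emph{The case $\chi<0$, $\alpha>0$.}
For a solution, \eqref{eq2} and Proposition \ref{angle} give $t\max\oR\leq C$. Some $K_j$ is at most $2\pi\chi/n$, so $t|\min\oR|\geq C^{-1}$. This proves the first assertion.

For each $j\in V$, fix a conformal factor $u^{(j)}$ whose curvature is positive at every vertex except $j$. Take $j$ with $\oR_j=\min\oR$, and add a constant to $u^{(j)}$ to obtain $\hat u$ with $R_{\alpha,j}(\hat u)=\oR_j$. Then $R_{\alpha,i}(\hat u)\geq C^{-1}|\min\oR|$ for $i\neq j$. If $\kappa(\oR)\geq C$, then $R_\alpha(\hat u)\geq\oR$, so $\hat u$ is a barrier.

\emph{The case $\chi>0$, $\alpha<0$.}
For a solution, \eqref{eq2} gives $K_k\leq Ct\oR_k$ on $P$ and $|K_j|\asymp t|\oR_j|$ on $N$. Let $I$ consist of $\chi$ vertices with the largest values of $\oR$. By \eqref{GB},
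$$
C^{-1}t|\min\oR|\leq\sum_{j\in N}|K_j|=\sum_{k\in P}K_k-2\pi\chi<\sum_{k\in P\setminus I}K_k\leq Ct\oR_{(\chi+1)}.
$$
This proves the first assertion.

For each $Y\subset V$ with $|Y|=\chi+1$, fix a conformal factor $u^{(Y)}$ whose curvature is positive on $Y$ and negative elsewhere. Let $Y$ consist of $\chi+1$ vertices with the largest values of $\oR$. Add a constant to $u^{(Y)}$ to obtain $\hat u$ with $\max_YR_\alpha(\hat u)=\oR_{(\chi+1)}$. Then $R_\alpha(\hat u)\leq-C^{-1}\oR_{(\chi+1)}$ outside $Y$. If $\kappa(\oR)\geq C$, then $R_\alpha(\hat u)\leq\oR$, so $\hat u$ is a barrier.
\end{proof}

We now prove the theorem. Let $\lambda^*$ be the supremum of those $\lambda$ for which $\oR^\lambda$ is realized. Since $\kappa(\oR^\lambda)=\kappa(\oR)/\lambda$, Lemma \ref{kappa} gives $\lambda^*\asymp\kappa(\oR)$.

Alternative (2) of Lemma \ref{compact} is impossible when $\alpha\chi<0$. So the solutions for $\oR^\lambda$ stay in a compact subset of $\R^V$ as $\lambda$ ranges over a compact subset of $(0,\infty)$. It follows that there is a solution $\hat u$ for $\lambda=\lambda^*$.

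Let $\lambda<\lambda^*$, and let $F_\lambda$ be the map $F$ for $\oR^\lambda$. Then $\hat u$ is a barrier for $\oR^\lambda$ and not a solution. Lemma \ref{barrier} gives a box $\mathcal B$ on which $F_\lambda$ has degree $1$. On a large ball, $F_\lambda$ has degree $0$, as one sees by increasing $\lambda$ to $\lambda^*+1$. So there is one solution in $\mathcal B$ and another outside $\overline{\mathcal B}$. \qed

\subsection{Proof of Theorem \ref{main}}

\noindent\textbf{Existence for $\chi\neq0$.}
Cases (3) and (4), and case (2) with $\alpha<0$, follow from Proposition \ref{deg1}. The remaining cases follow from Theorem \ref{count}. In case (1), $\nu=\binom p\chi$, so $D=\binom{p-1}{\chi}\geq1$. In case (2) with $\alpha>0$, every $A_I(\oR)$ is positive because $\oR\geq0$ and $p>\chi$. So $\nu=0$ and $D=\binom{p-1}{\chi-1}\geq1$.

\medskip
\noindent\textbf{The case $\chi=0$.}
The zero function is realized by $u^0$, so let $\oR$ change sign. Suppose that $x=u-u^0$ is not constant and that $K_i(u)=\mu\oR_ie^{\alpha u_i}$ for all $i$, with $\mu\in\R$. By \eqref{mean},
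\begin{equation}\label{identity}
\begin{aligned}
\mu\alpha\sum_i\oR_ie^{\alpha u_i^0}&=\alpha\sum_iK_i(u)e^{-\alpha x_i}\\
&=\frac\alpha2\sum_{j\neq k}\overline\omega_{jk}(x_j-x_k)(e^{-\alpha x_j}-e^{-\alpha x_k})<0.
\end{aligned}
\end{equation}
For a solution of \eqref{eq}, we have $\mu=1$, and $x$ is not constant because $K(u)\neq0$. Hence (5) is necessary.

Conversely, assume (5). The set $\mathcal S=\{u\mid\sum_i\oR_ie^{\alpha u_i}=0\}$ is a nonempty closed smooth hypersurface. Both $\mathcal S$ and $\mathbb E$ are invariant under adding constants. On $\{\sum u_i=0\}$, the function $\mathbb E$ is strictly convex and has a critical point, so it tends to $+\infty$ at infinity. Hence $\mathbb E$ attains its minimum on $\mathcal S$ at some point $u$, and there $K_i(u)=\mu\oR_ie^{\alpha u_i}$ for some $\mu$. By (5), $u^0\notin\mathcal S$, so $u-u^0$ is not constant. Now \eqref{identity} and (5) give $\mu>0$, and $u+\alpha^{-1}(\log\mu)\one$ solves \eqref{eq}.

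\medskip
\noindent\textbf{Sharpness for $\chi\neq0$.}
If none of (1)--(4) holds, we are in one of three situations.

\smallskip
\emph{(i) $\alpha\chi<0$ and $\oR$ changes sign.} By Theorem \ref{threshold}, $\oR^\lambda$ is not realized for large $\lambda$.

\smallskip
\emph{(ii) $\chi>0$ and $\alpha=\frac12$.} Write $\|x\|=\operatorname{dist}(x,2\pi\mathbb Z)$. We have $\|K_j\|\leq|K_j|\Theta_j/\pi$ for every $j$, and $K_i\Theta_i\leq2\pi\|K_i\|$ if $K_i>0$. Since $\sum_jK_j\in2\pi\mathbb Z$, every solution satisfies
$$
K_i\Theta_i\leq2\pi\sum_{j\neq i}\|K_j\|\leq2\sum_{j\neq i}|K_j|\Theta_j,\qquad i\in P.
$$
By \eqref{eq2} and Proposition \ref{angle}, every realized function satisfies
\begin{equation}\label{obstruction}
\oR_i\leq C\sum_{j\neq i}|\oR_j|,\qquad i\in P.
\end{equation}
This fails once a single positive value of $\oR$ is made large enough.

\smallskip
\emph{(iii) $\chi>0$, $0<\alpha<\frac12$, and $\oR$ changes sign.} Fix $1\in P$. Consider the function equal to $\ell^2$ at $1$, to $1$ on $P\setminus\{1\}$, to $-\ell$ on $N$, and to $0$ elsewhere. Suppose it is realized for a sequence $\ell\to\infty$.

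Equation \eqref{eq2} at the vertex $1$ gives $t\leq C\ell^{-2}$. Hence $K_j\Theta_j^{2\alpha}\to0$, and so $\|K_j\|\to0$, for all $j\neq1$. By \eqref{GB}, also $\|K_1\|\to0$. Along a subsequence, $K\to K^I$ for some $I\subset P$ with $|I|=\chi$. The Gauss-Bonnet formula reads
$$
\sum_{k\in P\setminus I}K_k=\sum_{i\in I}\Theta_i+\sum_{j\in N}|K_j|.
$$
We estimate each term by \eqref{eq2}. If $1\in I$, the left side is at most $Ct$ and the right side is at least $C^{-1}t\ell$. If $1\notin I$, the left side is at least $C^{-1}t\ell^2$ and the right side is at most $C(t^{1/(2\alpha)}+t\ell)\leq2Ct\ell$. Both cases are impossible for large $\ell$. \qed

\subsection{Proof of Corollary \ref{yamabe}}

The constant function $\operatorname{sign}\chi$ is admissible because $n>\chi$. Unless $\alpha=\frac12$ and $\chi>0$, it is realized by Theorem \ref{main}.

Let $\alpha=\frac12$ and $\chi>0$, and take $d(v)$ as the background metric. The $\alpha$-curvature of $d(u)$ relative to $d(v)$ is $R_{\alpha,i}(u)e^{v_i/2}$. If it is constant, it is positive by \eqref{GB}. A positive multiple of $(e^{-v_i/2})_{i\in V}$ is then realized relative to $d$. This contradicts \eqref{obstruction} when one $v_i$ is sufficiently far below the others. \qed

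\begin{thebibliography}{99}

\bibitem{BL} A. I. Bobenko, C. O. R. Lutz, \emph{Decorated discrete conformal maps and convex polyhedral cusps}, arXiv:2305.10988.

\bibitem{BPS} A. I. Bobenko, U. Pinkall, B. Springborn, \emph{Discrete conformal maps and ideal hyperbolic polyhedra}, Geom. Topol. 19 (2015), 2155--2215.

\bibitem{CY} S.-Y. A. Chang, P. C. Yang, \emph{Prescribing Gaussian curvature on $S^2$}, Acta Math. 159 (1987), 215--259.

\bibitem{CL} C.-C. Chen, C.-S. Lin, \emph{Topological degree for a mean field equation on Riemann surfaces}, Comm. Pure Appl. Math. 56 (2003), 1667--1727.

\bibitem{Ko} H. Dal Poz Kou\v{r}imsk\'a, \emph{Discrete Yamabe problem for polyhedral surfaces}, Discrete Comput. Geom. 70 (2023), 123--153.

\bibitem{DL} W. Ding, J. Liu, \emph{A note on the problem of prescribing Gaussian curvature on surfaces}, Trans. Amer. Math. Soc. 347 (1995), 1059--1066.

\bibitem{GX} H. Ge, X. Xu, \emph{A combinatorial Yamabe problem on two and three dimensional manifolds}, arXiv:1504.05814.

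\bibitem{GLY} A. Grigor'yan, Y. Lin, Y. Yang, \emph{Kazdan-Warner equation on graph}, Calc. Var. Partial Differential Equations 55 (2016), Paper No. 92.

\bibitem{GLSW} X. Gu, F. Luo, J. Sun, T. Wu, \emph{A discrete uniformization theorem for polyhedral surfaces}, J. Differential Geom. 109 (2018), 223--256.

\bibitem{KW} J. L. Kazdan, F. W. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. 99 (1974), 14--47.

\bibitem{LY} S. Liu, Y. Yang, \emph{Multiple solutions of Kazdan-Warner equation on graphs in the negative case}, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 164.

\bibitem{Luo} F. Luo, \emph{Combinatorial Yamabe flow on surfaces}, Commun. Contemp. Math. 6 (2004), 765--780.

\bibitem{SW} L. Sun, L. Wang, \emph{Brouwer degree for Kazdan-Warner equations on a connected finite graph}, arXiv:2104.09881.

\bibitem{Xu} X. Xu, \emph{Parameterized discrete uniformization theorems and curvature flows for polyhedral surfaces, I}, arXiv:1806.04516.

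\bibitem{XZ1} X. Xu, C. Zheng, \emph{Prescribing discrete Gaussian curvature on polyhedral surfaces}, arXiv:2110.12326.

\bibitem{XZ2} X. Xu, C. Zheng, \emph{A discrete uniformization theorem for decorated piecewise Euclidean metrics on surfaces, II}, arXiv:2309.06685.

\end{thebibliography}

\end{document}
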